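\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Integer}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\indic}{\mathbb I}
\newcommand{\tv}{\tilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\oV}{\overline V}

\begin{document}
\title[Glosten-Milgrom equilibria for general asset values]{Glosten-Milgrom equilibria for general asset values: non-existence, approximation and weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Glosten-Milgrom model, Kyle model, point process bridge, non-existence of equilibrium, weak convergence}

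\begin{abstract}
We show that the Glosten-Milgrom model with a strategic insider, as formulated by \c{C}etin and Xing, has an equilibrium if and only if the asset takes exactly two values, in which case the pricing rule is unique. For every asset value with finite variance, a point process bridge gives exactly rational prices and a strategy that is optimal up to an explicit multiple of the order size. As the order size vanishes, the prices and the insider's expected profits in every sequence of approximate equilibria with vanishing error converge to those of the Kyle-Back equilibrium, even if prices depend on the whole history of orders. For Markov pricing rules, the rule and the total demand converge as well.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find all distributions of the asset value for which the Glosten-Milgrom model with a strategic insider has an equilibrium, and we identify the limit of its exact and approximate equilibria as the order size vanishes. We build on the work of \c{C}etin and Xing \cite{CX}, who treat a finite horizon version of the model that Back and Baruch \cite{BB} derived from \cite{GM}.

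In this model an insider knows the time $1$ value $\tv$ of an asset. Noise traders buy and sell lots of size $\delta$ at Poisson times. The insider trades lots of the same size, either at times of her own choosing or together with a noise order. A market maker observes the net demand $Y=Z+X$, where $Z$ comes from the noise traders and $X$ from the insider, and sets the price $p(Y_t,t)$. In equilibrium this price is his conditional expectation of $\tv$, and $X$ maximises the insider's expected profit.

It is proved in \cite{CX} that an equilibrium exists if $\tv$ is Bernoulli and $\prob(\tv=1)$ is one of the numbers $\prob(Z_1\geq y)$, and that the equilibria constructed there converge to the equilibrium of Kyle \cite{Kyle} and Back \cite{Back}. The Kyle-Back equilibrium exists for every square integrable $\tv$ (see \cite{BCEL}), so one would like both statements for a general distribution. Li and Xing \cite{LX} took up this problem, which they trace to Cho \cite{Cho}. For discrete $\tv$ with at least three values, and one particular pricing rule, they show that the optimisers of the insider's HJB equation do not give an optimal strategy. This leaves open whether another rule or another strategy yields an equilibrium. When $\tv$ takes finitely many values they also construct, after perturbing its law, approximate equilibria in which the insider's loss tends to zero with $\delta$.

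We will see in Theorem \ref{t:exist} that \emph{an equilibrium exists if and only if $\tv$ takes exactly two values}. The main point is necessity, where we assume neither that the strategy is of feedback form nor that $Y$ is distributed as $Z$. We first show that the pricing rule solves the backward equation of $Z$ at every level that $Y$ visits. Because of the bid-ask spread, an insider who has bought once will then never sell. Noise can afterwards carry the demand arbitrarily high, so only the highest type ever buys. Likewise only the lowest type sells, and a type in between would leave a profit untaken at time $1$.

For a general distribution one must therefore turn to approximate equilibria. Theorem \ref{t:exist} also provides one for every square integrable $\tv$, with no perturbation of its law and with a loss of at most $\delta\sqrt{2\pi\Var(\tv)}$. It uses the bridge intensities of \cite{CX,LX} with a randomised terminal constraint. If $\tv$ takes more than two values, the order $\delta$ is optimal among rules $p(Y_t,t)$ and strategies for which $Y$ is distributed as $Z$; see Proposition \ref{p:sharp}.

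The convergence results of \cite{CX,LX} concern the strategies constructed in those papers. Theorem \ref{t:conv} applies to \emph{every} sequence of approximate equilibria with vanishing error, and its statements on prices and profits allow history dependent pricing rules. The reason is that the insider can secure nearly the Kyle-Back profit against any rule by only cancelling noise orders, whereas rational prices allow her that much only if they are close to the Kyle-Back price. The second half of this argument is close in spirit to De Meyer's theorem \cite{DM} that prices in zero-sum trading games converge to a continuous martingale of maximal variation. We also use the description of the Kyle-Back profit by Monge-Kantorovich duality from \cite{BCEL}.

The paper is organised as follows. Section \ref{s:model} describes the model and Section \ref{s:char} derives necessary conditions for equilibrium. Section \ref{s:bridge} constructs two point process bridges. The main theorems are stated and proved in Section \ref{s:main}.

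\section{The model}\label{s:model}

The value $\tv$ is an integrable, non-constant random variable with law $\mu$. The insider is of \emph{type} $w$ when $\tv=w$. The noise demand is $Z=Z^B-Z^S$, where $Z^B/\delta$ and $Z^S/\delta$ are Poisson processes with intensity $\beta$, independent of each other and of $\tv$. The insider's demand is $X=X^B-X^S$, and $\F^Y$ is the usual augmentation of the filtration of $Y=Z+X$. For a function $u$ on $\delta\Integer$ we write
\[
\nabla u(y)=u(y+\delta)-u(y),\quad \A u(y)=\beta\big(\nabla u(y)-\nabla u(y-\delta)\big),\quad Q_tu(y)=\E[u(y+Z_t)].
\]

\begin{defn}
A \emph{pricing rule} is a measurable, non-anticipative map which assigns to each piecewise constant path of $Y$ a real c\`adl\`ag path $P$ that jumps only when $Y$ does. It is \emph{Markov} if $P_t=p(Y_t,t)$, where $p:\delta\Integer\times[0,1]\to\Real$ is continuous in $t$ and, for $t<1$, strictly increasing in $y$.
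\end{defn}

\begin{defn}\label{d:adm}
Given a pricing rule, a strategy $(X^B,X^S;\F^I)$ is \emph{admissible} if
\begin{enumerate}
\item[i)] $\F^I$ is the usual augmentation of the filtration generated by $\tv$, $Z$ and a filtration $\mathcal H$ independent of $(\tv,Z)$;
\item[ii)] $X^B/\delta$ and $X^S/\delta$ are $\F^I$-adapted counting processes without common jumps, and their $\F^I$-compensators are absolutely continuous;
\item[iii)] $\E\int_0^1(1+|\tv|+|P_t|)\,d(X^B_t+X^S_t)<\infty$.
\end{enumerate}
Its expected profit is $J(X)=\E\int_0^1(\tv-P_t)\,dX_t$. We denote by $J^*$ the supremum of $J$ over admissible strategies.
\end{defn}

A buy order is of one of three kinds. It is \emph{added} if no noise order arrives with it, it \emph{tops up} a noise buy, or it \emph{cancels} a noise sell. As in \cite{CX}, the $\F^I$-intensities of these orders are $\theta^{B,B}$, $\theta^{B,T}$ and $\theta^{B,S}$. If $Y_{t-}=y$, they lead to $Y_t=y+\delta$, $y+2\delta$ and $y$ respectively, and we say that the insider buys \emph{from} the level $Y_{t-}$ \emph{into} the level $Y_t$. The same terms apply to sell orders, whose intensities are $\theta^{S,S}$, $\theta^{S,T}$ and $\theta^{S,B}$. A noise order which is neither cancelled nor topped up \emph{passes}.

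\begin{defn}
Let $\eps\geq0$. A pricing rule and an admissible strategy form an \emph{$\eps$-equilibrium} if
\begin{enumerate}
\item[i)] the price is \emph{rational}: $P_t=\E[\tv\,|\,\F^Y_t]$ for $t\in[0,1]$;
\item[ii)] $J(X)\geq J^*-\eps$.
\end{enumerate}
A \emph{Glosten-Milgrom equilibrium} is a $0$-equilibrium whose pricing rule is Markov.
\end{defn}

The pricing rules of \cite{CX,LX} are Markov in our sense, and for bounded $\tv$ and $p$ our admissible strategies are theirs. The Markov rules that we construct are continuously differentiable in $t$, as \cite{CX} requires. Maximising $J$ is equivalent to maximising the expected profit given $\tv$, because strategies can be pasted together along sets of types. Since $P$ is c\`adl\`ag, rationality extends to $\F^Y$-stopping times.

\section{Characterisation of equilibrium}\label{s:char}

Throughout this section $p$ is a Markov pricing rule. We cannot assume that the insider's HJB equation has a classical solution, so we work with supersolutions.

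\begin{defn}
A function $V_w:\delta\Integer\times[0,1]\to[0,\infty)$, right continuous and of finite variation in $t$ and continuous at $t=1$, is a \emph{supersolution} for type $w$ if
\begin{align*}
\nu_w(y,dt)&:=-V_w(y,dt)-\A V_w(y,t)\,dt\geq0,\\
\alpha_w(y,t)&:=\delta(p(y,t)-w)-\nabla V_w(y-\delta,t)\geq0,\\
\sigma_w(y,t)&:=\delta(w-p(y,t))+\nabla V_w(y,t)\geq0.
\end{align*}
\end{defn}

These are the costs of waiting at $y$, of buying into $y$ and of selling into $y$. Omitting $t$, we have
\begin{equation}\label{e:spread}
\sigma_w(y)+\alpha_w(y+\delta)=\delta\nabla p(y),\qquad 0\leq\A V_w(y)\leq\beta\delta\big(p(y+\delta)-p(y-\delta)\big).
\end{equation}
In particular $V_w$ is convex in $y$ and nonincreasing in $t$. Families $(V_w)$ will always be jointly measurable. The total cost of a strategy is
\[
C_w=\int_0^1\nu_w(Y_t,dt)+\frac1\delta\int_0^1\alpha_w(Y_t,t)\,dX^B_t+\frac1\delta\int_0^1\sigma_w(Y_t,t)\,dX^S_t.
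\]

\begin{lem}\label{l:verify}
Let $w$ be a constant or $w=\tv$, and suppose that $\E[V_w(0,0)]<\infty$. For every admissible strategy,
\[
\E\Big[\int_0^1(w-P_t)\,dX_t+V_w(Y_1,1)+C_w\Big]\leq\E[V_w(0,0)].
\]
Equality holds if $\E\int_0^1(|p(Y_t+\delta,t)|+|p(Y_t-\delta,t)|)\,dt<\infty$.
\end{lem}

\begin{proof}
The discontinuity times of $V_w$ are countable and known at time $0$, so almost surely no order arrives at one of them. Split each change of $Y$ into the noise order followed by the insider's order. Then
\[
\int_0^1(w-P_t)\,dX_t+V_w(Y_1,1)+C_w=V_w(0,0)+N_1,
\]
where
\[
dN_t=\nabla V_w(Y_{t-},t)\,(dZ^B_t/\delta-\beta\,dt)-\nabla V_w(Y_{t-}-\delta,t)\,(dZ^S_t/\delta-\beta\,dt).
\]
The same identity on $[0,t]$ and Definition \ref{d:adm} iii) show that the local martingale $N$ is bounded below by an integrable variable. Hence it is a supermartingale. Under the last condition it has integrable variation and is a martingale.
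\end{proof}

\begin{lem}\label{l:value}
If $J^*<\infty$, there are supersolutions $V_w$, for $\mu$-almost every $w$, such that $\E[V_{\tv}(0,0)]=J^*$ and $V_w(\cdot,t)\geq Q_{s-t}V_w(\cdot,s)$ for $t\leq s\leq1$.
\end{lem}

\begin{proof}
Let $\pi_t(y,z)$ be the sum of $\delta(w-p(x,t))$ over $y<x\leq z$ if $z\geq y$, and of $\delta(p(x,t)-w)$ over $z\leq x<y$ otherwise. This is the profit from moving the demand from $y$ to $z$ with time frozen. As $p$ increases in $y$, we have $\pi_t(x,y)+\pi_t(y,z)\leq\pi_t(x,z)$. Define $[0,\infty]$-valued functions by $V^n_w(\cdot,1)=0$ and
\[
V^n_w(y,t)=\sup_z\big\{\pi_t(y,z)+Q_{2^{-n}}V^n_w(\cdot,t+2^{-n})(z)\big\},\qquad t\in2^{-n}\Integer\cap[0,1).
\]
Allowing $z\neq y$ only when $|y|,|z|\leq j$ gives functions $V^{n,j}_w\uparrow V^n_w$, for which maximisers can be chosen measurably in $w$.

Let the insider submit the orders prescribed by these maximisers at the successive jumps of an independent Poisson process, abandoning those that remain when a noise order or the next grid time arrives. This strategy is admissible, and its profit is bounded by a constant times $1+|\tv|$. Sending the Poisson rate to infinity and using the continuity of $p$ gives $\E[V^{n,j}_{\tv}(0,0)]\leq J^*$. The functions $V^n_w$ increase with $n$, so their limit $\widehat V_w$, defined at dyadic $t<1$, satisfies $\E[\widehat V_{\tv}(0,0)]\leq J^*$. Moreover,
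\[
\widehat V_w(y,t)\geq\pi_t(y,z)+\widehat V_w(z,t),\qquad \widehat V_w(\cdot,t)\geq Q_{s-t}\widehat V_w(\cdot,s)\quad(t\leq s).
\]
Thus, for almost every $w$, $\widehat V_w$ is finite everywhere and satisfies $\alpha_w,\sigma_w\geq0$. It is therefore convex in $y$, and the symmetry of $Z_h$ yields
\[
\widehat V_w(y,t)-\widehat V_w(y,t+h)\geq he^{-2\beta h}\A\widehat V_w(y,t+h)\geq0.
\]
Let $V_w$ be the right limit of $\widehat V_w$ for $t<1$ and its left limit at $t=1$. Summing the last inequality along dyadic partitions gives $\nu_w\geq0$. The other inequalities pass to the limit by the continuity of $p$ and Fatou's lemma. Finally, $\E[V_{\tv}(0,0)]\geq J^*$ by Lemma \ref{l:verify}.
\end{proof}

For the rest of this section we fix a Glosten-Milgrom equilibrium and, by scaling, take $\delta=1$. The two lemmas give $C_{\tv}=V_{\tv}(Y_1,1)=0$. Since $V_w$, $\alpha_w$ and $\sigma_w$ are nonnegative, almost surely
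\begin{equation}\label{e:opt}
C_{\tv}=0\qquad\text{and}\qquad p(Y_1-1,1)\leq\tv\leq p(Y_1+1,1).
\end{equation}

Let $m(y,t)=\prob(Y_t=y)$. We call $y$ \emph{occupied} at the times in $O_y=\{t\in(0,1):m(y,t)>0\}$. By admissibility, $m(y,t)$ and $\E[\tv\,\indic_{[Y_t=y]}]$ are absolutely continuous in $t$. Hence $O_y$ is open and $p(y,\cdot)$, being their ratio, is locally absolutely continuous there. We can therefore define
\[
\ell(y,t)=\partial_tp(y,t)+\A p(y,t)\qquad\text{for almost every }t\in O_y.
\]
With $y=Y_{t-}$, the insider's buy and sell orders move the price at the rates
\begin{align*}
I^B_t&=\theta^{B,B}_t\nabla p(y,t)+\theta^{B,T}_t\nabla p(y+1,t)+\theta^{B,S}_t\nabla p(y-1,t),\\
I^S_t&=\theta^{S,S}_t\nabla p(y-1,t)+\theta^{S,T}_t\nabla p(y-2,t)+\theta^{S,B}_t\nabla p(y,t).
\end{align*}

\begin{lem}\label{l:rational}
\begin{enumerate}
\item[i)] Let $H$ be bounded and $\F^Y$-predictable, and let it vanish unless $Y_{t-}=y$ and $t$ lies in a given compact subset of $O_y$. Then $\E\int_0^1H_t(\ell(y,t)+I^B_t-I^S_t)\,dt=0$.
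\item[ii)] For almost every $t\in O_y$, each of $\theta^{B,B}_t+\theta^{S,B}_t$ and $\theta^{S,S}_t+\theta^{B,S}_t$ is positive with positive probability on $[Y_t=y]$.
\end{enumerate}
\end{lem}

\begin{proof}
The process $\int H\,dP$ has integrable variation, so it is an $\F^Y$-martingale. Its $\F^I$-compensator is $\int H(\ell+I^B-I^S)\,dt$, which proves i).

The jumps of $Y$ of sizes $1$ and $2$ have intensities $\lambda^1=\beta+\theta^{B,B}-\theta^{S,B}-\theta^{B,T}$ and $\lambda^2=\theta^{B,T}$. Rationality at these jumps gives, for almost every $t$,
\[
\E\Big[\indic_{[Y_t=y]}\big\{\lambda^1_t(\tv-p(y+1,t))+\lambda^2_t(\tv-p(y+2,t))\big\}\Big]=0.
\]
If $\theta^{B,B}_t=\theta^{S,B}_t=0$ on $[Y_t=y]$, then $\lambda^1_t+\lambda^2_t=\beta$ there, and the left side is at most $-\beta m(y,t)\nabla p(y,t)<0$. Downward jumps are treated in the same way.
\end{proof}

The next result is the main step. Much of its proof is needed because top-ups allow $Y$ to skip a level.

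\begin{prop}\label{p:harmonic}
For every $y$ we have $\ell(y,t)=0$ for almost every $t\in O_y$.
\end{prop}

\begin{proof}
\emph{Step 1: local identities.} Say that type $w$ is \emph{present} at $y$ at time $t$ if $m_w(y,t)=\prob(Y_t=y\,|\,\tv=w)>0$. Say that she takes a given action from $y$ if $\E[\indic_{[Y_t=y]}\theta_t\,|\,\tv=w]>0$, where $\theta$ is the intensity of that action. By \emph{some type} we mean a set of types of positive $\mu$-measure.

Fix $t$ outside a Lebesgue null set and omit it from the notation. For almost every $w$, all the functions $V_w(y,\cdot)$ are differentiable at $t$; put $\nu_w(y)=-(\partial_t+\A)V_w(y,t)\geq0$. For almost every $w$ and all $y$ we also have:
\begin{enumerate}
\item[(a)] if $w$ is present at $y$, then $\nu_w(y)=0$;
\item[(b)] if $w$ buys into $y$, then $\alpha_w(y)=0$, and if she sells into $y$, then $\sigma_w(y)=0$;
\item[(c)] if $w$ trades into $y$ or lets noise orders pass into $y$, then she is present at $y$.
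\end{enumerate}
Indeed, (a) and (b) follow from $C_{\tv}=0$. For (c), the derivative of the absolutely continuous function $m_w(y,\cdot)$ is the inflow into $y$ minus the outflow. At almost every zero of this function, both the derivative and the outflow vanish.

Let $y$ be occupied. A nonnegative function has derivative zero at any interior zero where it is differentiable. Applying $\partial_t+\A$ to the definitions of $\alpha_w(y)$ and $\sigma_w(y)$ therefore gives
\begin{align}
\alpha_w(y)=0\ &\Longrightarrow\ \ell(y)=\beta\alpha_w(y-1)+\beta\alpha_w(y+1)+\nu_w(y-1)-\nu_w(y),\label{e:buy}\\
\sigma_w(y)=0\ &\Longrightarrow\ \ell(y)=-\beta\sigma_w(y-1)-\beta\sigma_w(y+1)-\nu_w(y+1)+\nu_w(y).\label{e:sell}
\end{align}
If $w$ trades into $y$, the term $\nu_w(y)$ vanishes by (a) and (c). So $\ell(y)\geq0$ if some type buys into $y$, and $\ell(y)\leq0$ if some type sells into $y$.

\emph{Step 2: the neighbours of a level where $\ell\neq0$.} Suppose that $y$ is occupied and $\ell(y)>0$. We claim that
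\begin{equation}\label{e:claim}
\begin{gathered}
y\pm1\text{ are occupied},\qquad\ell(y+1)\geq0,\qquad\ell(y-1)<0,\\
\text{and some type sells from $y+1$ into $y-1$.}
\end{gathered}
\end{equation}
By \eqref{e:sell}, for almost every $w$,
\begin{equation}\label{e:absent}
\sigma_w(y)=0\ \Longrightarrow\ \nu_w(y)>0.
\end{equation}
No type sells into $y$, so no noise buys are cancelled at $y$. By Lemma \ref{l:rational} ii), some type adds buys from $y$. Thus $y+1$ is occupied and $\ell(y+1)\geq0$. Similarly, no sells are added from $y+1$, so some type cancels noise sells at $y+1$. These are buy orders. Lemma \ref{l:rational} i) now shows that some type sells from $y+1$, either by topping up into $y-1$ or by cancelling noise buys.

Consider a type $w$ who does the latter. She sells into $y+1$, so \eqref{e:sell} and $\ell(y+1)\geq0$ force $\sigma_w(y)=0$. Then $\alpha_w(y+1)>0$ by \eqref{e:spread}, so she does not cancel noise sells at $y+1$. By \eqref{e:absent}, (a) and (c), she does not let them pass either. Hence she tops them up.

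In both cases some type $w$ sells from $y+1$ into $y-1$. So $y-1$ is occupied, and \eqref{e:sell} and \eqref{e:absent} give $\ell(y-1)\leq-\beta\sigma_w(y)-\nu_w(y)<0$. This proves \eqref{e:claim}.

Now let $z$ be occupied with $\ell(z)<0$. The mirror image of \eqref{e:claim} shows that $z+1$ is occupied and $\ell(z+1)>0$. By \eqref{e:claim} at $z+1$, some type sells from $z+2$ into $z$, and $\ell(z+2)\geq0$. In fact $\ell(z+2)=0$, since otherwise \eqref{e:claim} at $z+2$ would give $\ell(z+1)<0$. It follows that, for almost every $w$,
\begin{equation}\label{e:buyer}
w\text{ buys from }z\ \Longrightarrow\ \alpha_w(z+1)=0.
\end{equation}
Indeed, buys into $z$ are excluded by $\ell(z)<0$, buys into $z+1$ are covered by (b), and buys into $z+2$ are covered by \eqref{e:buy} at $z+2$.

\emph{Step 3: the price after a double jump.} Suppose that the proposition fails. By \eqref{e:claim} there are a level $z$ and a compact set $F\subset O_z$ of positive measure on which $\ell(z,\cdot)<0$. Choose $\eta>0$ such that, for $t\in F$ and $(t-\eta)^+\leq s\leq t$,
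\[
\beta\int_s^t\big(p(z+1,u)-p(z-1,u)\big)\,du+p(z,s)-p(z,t)<\nabla p(z,t).
\]
Let $\tau$ be the first time in $F$ at which $Y$ jumps from $z+2$ to $z$. It is finite with positive probability by Step 2. Let $\tau'$ be the minimum of $\tau+\eta$ and the next jump time of $Y$.

Since $C_{\tv}=0$, we have $\sigma_{\tv}(z,\tau)=0$, and $\nu_{\tv}(z,dt)$ does not charge $(\tau,\tau')$. Also $V_{\tv}(z+1,\cdot)$ is nonincreasing. Hence, by \eqref{e:spread}, for $t\in F\cap(\tau,\tau')$,
\[
\sigma_{\tv}(z,t)\leq\int_\tau^t\A V_{\tv}(z,u)\,du+p(z,\tau)-p(z,t)<\nabla p(z,t),
\]
that is, $\alpha_{\tv}(z+1,t)>0$. By \eqref{e:buyer}, $I^B_t=0$ for almost every such $t$. Apply Lemma \ref{l:rational} i) to the indicator $H$ of $F\cap(\tau,\tau']$. As $\ell(z,\cdot)<0$ on $F$, this set is almost surely Lebesgue null. However, the law of $\tau$ on $[\tau<\infty]$ is absolutely continuous, so $\tau$ is almost surely a density point of $F$ on that event. This is a contradiction.
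\end{proof}

We can now state the necessary conditions for equilibrium.

\begin{thm}\label{t:necessary}
If a Glosten-Milgrom equilibrium exists, then $\tv$ takes exactly two values, and the pricing rule is determined by $\mu$, $\delta$ and $\beta$.
\end{thm}

\begin{proof}
Let $\tau$ be the time of the insider's first buy and $\rho$ that of her first sell after $\tau$. We first show that $\rho=\infty$ almost surely.

By considering intervals with rational endpoints we see that, almost surely, $Y_t$ is occupied at every $t\in(0,1)$ which is not a jump time. While $Y$ rests at a level $y$, Proposition \ref{p:harmonic} and $C_{\tv}=0$ therefore give
\[
\alpha_{\tv}(y,dt)+\A\alpha_{\tv}(y,t)\,dt=-\nu_{\tv}(y-1,dt)\leq0.
\]
Each buy order resets $\alpha_{\tv}(Y_t,t)$ to zero. Consider this process from time $\tau$ on, and stop it at $\rho$, after any noise order at $\rho$ but before the insider's sell order. It is a nonnegative local supermartingale starting from zero, so it vanishes. On $[\rho<1]$ its final value is $\alpha_{\tv}(Y_\rho+1,\rho)$, which equals $\nabla p(Y_\rho,\rho)>0$ because $\sigma_{\tv}(Y_\rho,\rho)=0$. As no order arrives at time $1$, we get $\rho=\infty$.

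Let $\overline p$ and $\underline p$ be the supremum and the infimum of $p(\cdot,1)$. On $[\tau<1]$ we have shown that $\alpha_{\tv}(Y_1,1)=0$. Together with $V_{\tv}(Y_1,1)=0$ this gives
\[
\tv\geq p(Y_1,1)\geq p(Y_\tau+Z_1-Z_\tau,1).
\]
Given $\F^I_\tau$, the variable $Z_1-Z_\tau$ is unbounded above. Hence $\tv\geq\overline p$ whenever the insider buys. In the same way, $\tv\leq\underline p$ whenever she sells.

On $[\underline p<\tv<\overline p]$ we thus have $Y_1=Z_1$, and $Z_1$ is independent of $\tv$ and charges every integer. There \eqref{e:opt} gives $p(y-1,1)\leq\tv\leq p(y+1,1)$ for all $y$, so this event is null. Since \eqref{e:opt} also gives $\underline p\leq\tv\leq\overline p$, the values of $\tv$ are $\underline p$ and $\overline p$.

It remains to identify $p$. Normalise the two values to $0$ and $1$. Type $1$ never sells and type $0$ never buys, so at each $t\in(0,1)$ the occupied levels are unbounded in both directions. At these levels $p\in[0,1]$, hence $0<p<1$ on $\Integer\times(0,1)$. A top-up would reveal the type, so there are none.

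Let $\lambda^\pm(y,t)$ be the mean intensities of the jumps $\pm1$ given $Y_t=y$. The upward intensity is at least $\beta$ for type $1$ and at most $\beta$ for type $0$. Rationality at the jumps gives the first of the following bounds, and the second is symmetric:
\[
\frac{\beta p(y)}{p(y+1)}\leq\lambda^+(y)\leq\frac{\beta}{1-p(y+1)},\qquad
\frac{\beta(1-p(y))}{1-p(y-1)}\leq\lambda^-(y)\leq\frac{\beta}{p(y-1)}.
\]
So $m$ solves a forward equation with positive rates that are locally bounded on $\Integer\times(0,1)$. Since $m(0,t)>0$ for small $t$, every level is occupied at every $t\in(0,1)$. As $p$ is bounded, Proposition \ref{p:harmonic} yields $p(\cdot,t)=Q_{1-t}p(\cdot,1)$.

By \eqref{e:opt}, $p(\cdot,1)$ attains both $0$ and $1$. Let $z$ be the smallest level with $p(z,1)>0$, and suppose that $p(z+1,1)<1$. Then $\lambda^+(z,\cdot)$ is bounded near $t=1$. So is $\lambda^-(z,\cdot)$, because Lemma \ref{l:rational} i) reads $(\lambda^-(z)-\beta)\nabla p(z-1)=(\lambda^+(z)-\beta)\nabla p(z)$. Thus $m(z,1)>0$, and type $1$ ends at $z$ with positive probability, contrary to \eqref{e:opt}. Therefore $p(y,1)=c\,\indic_{[y=z]}+\indic_{[y>z]}$ for some $c\in(0,1]$. The equation $\E[p(Z_1,1)]=\prob(\tv=1)$ determines $z$ and $c$.
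\end{proof}

\section{Construction of point process bridges}\label{s:bridge}

From now on $\delta>0$ is arbitrary and $\tv$ is square integrable. Both of our bridges come from the following version of the construction in \cite{CX,LX}.

Let $\xi$ be defined like $Z$, with an intensity $\gamma>0$ in place of $\beta$. Let $R$ be a random variable known to the insider at time $0$. Let $k(r,y)\geq0$ be measurable and bounded in $y$ for each $r$, with $\E[k(r,\xi_1)]=1$ and $\E[k(R,y)]=1$ for all $r$ and $y$. For $t<1$ put
\[
h_r(y,t)=\E[k(r,y+\xi_{1-t})]>0,\qquad\lambda^\pm_t=\gamma\,\frac{h_R(Y_{t-}\pm\delta,t)}{h_R(Y_{t-},t)}.
\]
The insider adds buys at the rate $(\lambda^+-\beta)^+$ and cancels each noise buy with probability $(1-\lambda^+/\beta)^+$. She does the same for sells with $\lambda^-$. This defines $Y$ from one jump to the next, using two Poisson random measures and a sequence of uniform variables supplied by $\mathcal H$.

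\begin{lem}\label{l:bridge}
The process $Y$ has finitely many jumps on $[0,1]$. The law of $(R,Y)$ has density $k(r,y_1)$ with respect to the product of the laws of $R$ and $\xi$. In particular, $Y$ is distributed as $\xi$.
\end{lem}

\begin{proof}
Use the filtration in which each uniform variable is revealed when it is used. Given $R=r$, the jumps $\pm\delta$ of $Y$ have the intensities $\lambda^\pm$ up to explosion. By Girsanov's theorem, these are also the intensities of $\xi$ under the measure with density $k(r,\xi_1)$, whose density process is $h_r(\xi_t,t)$. The compensator of a point process in its own filtration determines its law \cite{Jacod}, so the two laws coincide. The last statement follows from $\E[k(R,y)]=1$.
\end{proof}

Next we record explicit supersolutions. We will use the Poisson identity
\begin{equation}\label{e:poisson}
\E[Z_su(Z_s)]=\beta\delta s\,\E[u(Z_s+\delta)-u(Z_s-\delta)].
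\end{equation}
Let $g$ be nondecreasing and non-constant with $\E[g(Z_1)^2]<\infty$, and set
\begin{equation}\label{e:p}
p(\cdot,t)=Q_{1-t}g.
\end{equation}
For $s\leq1$ we have $\prob(Z_s=z)\leq e^{2\beta}\prob(Z_1=z)$. Moreover, the density of $y+Z_1$ with respect to the law of $Z_1$ has all moments, being the conditional expectation of a polynomial in $Z^B_1$ or $Z^S_1$. So $p$ is a Markov pricing rule, continuously differentiable in $t$. Define
\[
U_w(y,1)=\delta\sum_{z>y}(w-g(z))^++\delta\sum_{z<y}(g(z)-w)^+,\qquad U_w(\cdot,t)=Q_{1-t}U_w(\cdot,1).
\]

\begin{lem}\label{l:U}
If $U_w(\cdot,1)$ is finite, then $U_w$ is a supersolution with $\nu_w=0$ and
\[
\alpha_w(y+\delta,t)=\delta\,Q_{1-t}\nabla(g\vee w)(y),\qquad\sigma_w(y,t)=\delta\,Q_{1-t}\nabla(g\wedge w)(y).
\]
\end{lem}

\begin{proof}
The quantity $w+\nabla U_w(y,1)/\delta$ is the median of $g(y)$, $w$ and $g(y+\delta)$. This gives the two formulas at $t=1$, as well as
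\begin{equation}\label{e:growth}
|U_w(y,1)-U_w(z,1)|\leq|y-z|\,(|w|+|g(y)|+|g(z)|).
\end{equation}
So we may apply $Q_{1-t}$, and $(\partial_t+\A)U_w=0$.
\end{proof}

For the first bridge, let $(\tv,\zeta)$ be the comonotone coupling of $\mu$ and the law of $Z_1$, obtained by evaluating both quantile functions at one uniform variable. Take $\gamma=\beta$, $R=\tv$ and
\begin{equation}\label{e:k}
k(w,y)=\frac{\prob(\zeta=y\,|\,\tv=w)}{\prob(\zeta=y)},\qquad g(y)=\E[\tv\,|\,\zeta=y].
\end{equation}
If $w$ is an atom of $\mu$, then $k(w,\cdot)\leq1/\mu(\{w\})$. For almost every other $w$, the function $k(w,\cdot)$ is supported at one point. The function $g$ is nondecreasing and non-constant, and $g(\zeta-\delta)\leq\tv\leq g(\zeta+\delta)$.

\begin{prop}\label{p:first}
The rule \eqref{e:p} and the bridge given by \eqref{e:k} form an $\eps$-equilibrium with $\eps=\delta\sqrt{2\pi\Var(\tv)}$. If $\tv$ takes two values, they form a Glosten-Milgrom equilibrium.
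\end{prop}

\begin{proof}
By Lemma \ref{l:bridge}, $Y$ is distributed as $Z$, the pair $(\tv,Y_1)$ is distributed as $(\tv,\zeta)$, and $\E[\tv\,|\,\F^Y_1]=g(Y_1)$. So the price is rational. The insider trades only at jumps of $Y$ or $Z$, so her strategy is admissible by the Cauchy-Schwarz and Doob inequalities. We have $U_{\tv}(Y_1,1)=0$, and then $\E[U_{\tv}(0,0)]<\infty$ by \eqref{e:growth}. Lemma \ref{l:verify} holds with equality for this strategy, hence $J^*-J(X)\leq\E[C_{\tv}]$, with the costs of Lemma \ref{l:U}.

Given $Y_t=y$, the law of $\tv$ is $h_w(y,t)\mu(dw)$. The law of $Z_{1-t}$ is symmetric and unimodal, being a convolution of log-concave sequences. Since $\int k(w,z)\mu(dw)=1$,
\begin{equation}\label{e:volume}
\begin{split}
\E\big[|\lambda^\pm_t-\beta|\,\big|\,Y_t=y\big]&=\beta\int|h_w(y\pm\delta,t)-h_w(y,t)|\,\mu(dw)\\
&\leq\beta\sum_z|\prob(Z_{1-t}=z+\delta)-\prob(Z_{1-t}=z)|\\
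&=2\beta\,\prob(Z_{1-t}=0)\leq\frac12\sqrt{\frac{\pi\beta}{1-t}}.
\end{split}
\end{equation}
The last step uses $\prob(Z_s=0)=\frac1{2\pi}\int_{-\pi}^\pi e^{-2\beta s(1-\cos x)}dx$ and $1-\cos x\geq2x^2/\pi^2$.

By \eqref{e:spread}, adding a buy or cancelling a noise buy at $y$ costs at most $\delta\nabla p(y,t)$. The two opposite orders cost at most $\delta\nabla p(y-\delta,t)$. Therefore, by \eqref{e:poisson},
\begin{align*}
\E[C_{\tv}]&\leq\int_0^1\frac\delta2\sqrt{\frac{\pi\beta}{1-t}}\;\E[p(Z_t+\delta,t)-p(Z_t-\delta,t)]\,dt\\
&=\sqrt{\pi/\beta}\;\E[Z_1g(Z_1)]\leq\delta\sqrt{2\pi\Var(\tv)},
\end{align*}
because $\Var(Z_1)=2\beta\delta^2$.

If $\tv$ takes two values and $w$ is the larger, then $k(w,\cdot)$ and $h_w(\cdot,t)$ are nondecreasing, so this type only buys. As $g\leq w$, Lemma \ref{l:U} gives $\alpha_w=0$. The other type is symmetric, and so $C_{\tv}=0$.
\end{proof}

The second bridge only cancels orders. To keep its intensities below $\beta$ we blur the terminal constraint by a Laplace variable, a device familiar from differential privacy \cite{DMNS}.

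\begin{prop}\label{p:second}
Let $s>0$ and $\gamma=\beta e^{-\delta/s}$. Let $L$ be independent of $\xi$, with density $\kappa(x)=e^{-|x|/s}/(2s)$. Let $R$ be comonotone with $\tv$ and distributed as $\xi_1+L$. Then, for every pricing rule,
\[
J^*\geq\E[\tv R]-s\sqrt{2\E[\tv^2]}.
\]
\end{prop}

\begin{proof}
The insider draws $R$ at time $0$ and uses $k(r,y)=\kappa(r-y)/\E[\kappa(r-\xi_1)]$. Then $h_r(y\pm\delta,t)\leq e^{\delta/s}h_r(y,t)$, so $\lambda^\pm\leq\beta$. All her orders are cancellations, and they are executed at $P_t=P_{t-}$. Let her stop trading after $\tau_n=\inf\{t:|P_t|>n\}\wedge1$. This strategy is admissible, and its expected profit is
\[
\E\int_0^{\tau_n}(\tv-P_{t-})\,(dY_t-dZ_t)=\E[\tv Y_{\tau_n}],
\]
since $Z$ is an $\F^I$-martingale and the bridge $Y$ is an $\F^Y$-martingale. Letting $n\to\infty$ gives $J^*\geq\E[\tv Y_1]$. By Lemma \ref{l:bridge}, $R-Y_1$ is distributed as $L$, and $\E[L^2]=2s^2$.
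\end{proof}

\section{Existence and convergence of Glosten-Milgrom equilibria}\label{s:main}

Theorem \ref{t:necessary} and Proposition \ref{p:first} together prove our first main result.

\begin{thm}\label{t:exist}
Let $\delta,\beta>0$, and let $\tv$ be integrable and non-constant.
\begin{enumerate}
\item[i)] A Glosten-Milgrom equilibrium exists if and only if $\tv$ takes exactly two values. Its pricing rule is then unique and is given by \eqref{e:p} and \eqref{e:k}.
\item[ii)] If $\tv$ is square integrable, there is an $\eps$-equilibrium with $\eps=\delta\sqrt{2\pi\Var(\tv)}$ in which the pricing rule is Markov and $Y$ is distributed as $Z$.
\end{enumerate}
\end{thm}

We now let $\delta\to0$ with $\beta=(2\delta^2)^{-1}$, so that $Z$ converges in law to a Brownian motion. A superscript $\delta$ will indicate the order size.

Let us recall the Kyle-Back equilibrium for a square integrable $\tv$; see \cite{Back} and, for laws with atoms, \cite{BCEL}. The total demand is a Brownian motion $B$ in its own filtration, and $\tv=f(B_1)$ for a nondecreasing function $f$. The price and the insider's expected profit are
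\[
P^0_t=p^0(B_t,t),\quad\text{where }p^0(y,t)=\E[f(y+B_{1-t})],\qquad\text{and}\qquad K=\E[f(B_1)B_1].
\]
A strategy which produces this demand is
\[
X^0_t=\int_0^t\frac{\E[B_1\,|\,\tv,B_s]-B_s}{1-s}\,ds.
\]
Below, $\Rightarrow$ denotes convergence in law, with the Skorokhod topology for processes. We allow the law of the asset value to depend on $\delta$, as \cite{CX,LX} do.

\begin{thm}\label{t:conv}
Let $\tv$ be square integrable and non-constant. Suppose that $\tv^\delta\Rightarrow\tv$ and $\E[(\tv^\delta)^2]\to\E[\tv^2]$. For each $\delta$ in a sequence tending to zero, take any $\eps_\delta$-equilibrium for $\tv^\delta$, where $\eps_\delta\to0$. Then:
\begin{enumerate}
\item[i)] the insider's expected profit $J^\delta$ converges to $K$;
\item[ii)] $(\tv^\delta,P^\delta)\Rightarrow(f(B_1),P^0)$ on $[0,1]$;
\item[iii)] if the pricing rules are Markov, then $p^\delta\to p^0$ locally uniformly on $\Real\times(0,1)$, and $(\tv^\delta,P^\delta,Y^\delta)\Rightarrow(f(B_1),P^0,B)$ on $[0,T]$ for every $T<1$.
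\end{enumerate}
\end{thm}

\begin{proof}
i) Apply Proposition \ref{p:second} with $s=\sqrt\delta$. The quantile functions of $\tv^\delta$ and $R$ converge in $L^2$ to those of $\tv$ and $B_1$. Hence $\liminf J^\delta\geq K$.

For the upper bound we first fix $\delta$ and omit it. Let $(\tau_i)$ be the jump times of $Y$. Rationality at these times gives $\E\int(\tv-P)\,dY=0$; the integral is integrable by admissibility and Doob's inequality. Also $\E\int(\tv-P_-)\,dZ=0$. Since $X=Y-Z$, we get $J=\E\sum_i\Delta P_{\tau_i}\Delta Z_{\tau_i}$. Let $M$ be the $\F^Y$-martingale obtained by compensating
\[
\sum_{\tau_i\leq t}\E[\Delta Z_{\tau_i}\,|\,\F^Y_{\tau_i}].
\]
The compensator is continuous, so $|\Delta M|\leq\delta$. For every $\F^Y$-predictable $H\geq0$, Jensen's inequality gives $\E\int H\,d[M]\leq\E\int H\,d[Z]=\E\int H\,dt$. Thus
\begin{equation}\label{e:M}
d\langle M\rangle_t\leq dt,\qquad J=\E[P,M]_1=\E[P_1M_1]=\E[\tv M_1].
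\end{equation}

Square integrable martingales starting from zero are tight if their predictable brackets are uniformly Lipschitz \cite[Theorem VI.4.13]{JS}. Moreover, $M^\delta_1$ is bounded in $L^4$, as the jumps and the brackets are bounded. Along a subsequence, therefore, $(\tv^\delta,M^\delta,\langle M^\delta\rangle)\Rightarrow(v,M,\langle M\rangle)$. Here $v$ has law $\mu$, $M$ is a continuous martingale with $d\langle M\rangle_t\leq dt$, and $\E[vM_1]=\lim J^\delta\geq K$.

For each $c$ with $q=\prob(v>c)\in(0,1)$, choose $y$ with $\prob(B_1>y)=q$. Then
\begin{equation}\label{e:layer}
\E[\indic_{[v>c]}M_1]\leq\E(M_1-y)^++qy\leq\E(B_1-y)^++qy=\E[\indic_{[f(B_1)>c]}B_1].
\end{equation}
By It\^o's formula, the gap in the second inequality is $\frac12\E\int_0^1\varphi_{1-t}(M_t-y)(dt-d\langle M\rangle_t)$, where $\varphi_s$ is the density of $B_s$. For $q\in\{0,1\}$ both ends of \eqref{e:layer} vanish. Integrating over $c$ gives $\E[vM_1]\leq K$, which proves i).

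ii) We now know that both inequalities in \eqref{e:layer} are equalities for almost every $c$. The second forces $\langle M\rangle_t=t$. The first then gives $[v>c]=[f(M_1)>c]$ almost surely, so $v=f(M_1)$. Hence, along the whole sequence,
\[
(\tv^\delta,M^\delta)\Rightarrow(f(B_1),B),\qquad\E\langle M^\delta\rangle_1\to1.
\]
Let $\psi$ be smooth with compact support, and put $p^\psi(y,t)=\E[\psi(y+B_{1-t})]$. By It\^o's and Taylor's formulas, $p^\psi(M^\delta_t,t)$ is an $\F^Y$-martingale plus a process whose expected variation is $O(\delta+1-\E\langle M^\delta\rangle_1)$. Doob's inequality gives, for $\eta>0$,
\[
\limsup_{\delta\to0}\prob\Big(\sup_{t\leq1}|P^\delta_t-p^\psi(M^\delta_t,t)|>\eta\Big)\leq\frac2\eta\,\E|f(B_1)-\psi(B_1)|.
\]
The same bound holds for $P^0_t-p^\psi(B_t,t)$. The right side can be made arbitrarily small, and ii) follows.

iii) Subtracting constants from values and prices, we may assume that $\E[\tv^\delta]=0$. Take $V_w$ from Lemma \ref{l:value}, and let $\oV^\delta(y,t)=\E[V_{\tv^\delta}(y,t)]$, interpolated linearly in $y$. This function is nonnegative, convex in $y$ and nonincreasing in $t$, and $p^\delta(y,t)$ is a subgradient at each $y\in\delta\Integer$. Furthermore,
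\begin{equation}\label{e:Vbar}
0\leq\oV^\delta(0,0)-J^\delta\leq\eps_\delta,\qquad\oV^\delta(\cdot,t)\geq Q_{s-t}\oV^\delta(\cdot,s)\quad(t\leq s).
\end{equation}

Put $\Gamma_w(y)=V_w(y,1)+wy-\oV^\delta(y,1)$. Then $\E[\Gamma_{\tv^\delta}(y)]=0$, and $\alpha_w,\sigma_w\geq0$ imply
\[
|\Gamma_w(y)-\Gamma_w(z)|\leq\delta\,|p^\delta(y,1)-p^\delta(z,1)|.
\]
Apply Lemma \ref{l:verify} with a constant $w$ to the equilibrium strategy, and use $V\geq0$. For every $y\in\delta\Integer$ we obtain
\begin{equation}\label{e:dual}
\begin{split}
V_w(0,0)-J^\delta&\geq\E[(w-\tv^\delta)Y^\delta_1+V_w(Y^\delta_1,1)]\geq\E[\Gamma_w(Y^\delta_1)-\Gamma_{\tv^\delta}(Y^\delta_1)]\\
&\geq wy-\oV^\delta(y,1)-2\delta\big(\E|\tv^\delta|+|p^\delta(y,1)|\big).
\end{split}
\end{equation}

By \eqref{e:Vbar}, the nonnegative convex functions $\oV^\delta(\cdot,1)$ have bounded integrals against the laws of $Z^\delta_1$. So they and their subgradients are locally bounded, uniformly in $\delta$. Let $\phi$ be a locally uniform limit along a subsequence, and $\phi^*$ its convex conjugate. Fatou's lemma gives $\E[\phi(B_1)]\leq K$. In \eqref{e:dual}, take the supremum over $|y|\leq n$, integrate over $w$, and let first $\delta\to0$ and then $n\to\infty$. This gives $\E[\phi^*(f(B_1))]\leq0$. On the other hand,
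\[
\phi(B_1)+\phi^*(f(B_1))\geq f(B_1)B_1,
\]
and the right side has mean $K$. Hence equality holds, so $\phi'=f$ almost everywhere and $\E[\phi(B_1)]=K$. This determines $\phi$. In particular,
\begin{equation}\label{e:terminal}
p^\delta(y_\delta,1)\to f(y)\quad\text{whenever $y_\delta\to y$ and $f$ is continuous at $y$.}
\end{equation}

Let $G(y,t)=\E[\phi(y+B_{1-t})]$. For $t<1$ it is strictly convex in $y$, with $\partial_yG=p^0$. Suppose that $t_\delta\to t<1$. By \eqref{e:Vbar} and Fatou's lemma,
\begin{equation}\label{e:liminf}
\liminf\oV^\delta(y,t_\delta)\geq G(y,t)\qquad\text{for all }y.
\end{equation}
Also $\E[\oV^\delta(Z^\delta_{t_\delta},t_\delta)]\leq\oV^\delta(0,0)\to K=\E[G(B_t,t)]$. If $t>0$, the compactness argument above shows that $\oV^\delta(\cdot,t_\delta)\to G(\cdot,t)$ locally uniformly. The subgradients then converge too, which proves the claim on $p^\delta$. If $t=0$, monotonicity in time still gives $\oV^\delta(0,t_\delta)\to G(0,0)$.

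Let $x\in\Real$, with $x=0$ if $t=0$. If $y_\delta\geq x+\eta$ for some $\eta>0$, convexity and \eqref{e:liminf} give
\[
\liminf p^\delta(y_\delta,t_\delta)\geq\frac{G(x+\eta,t)-G(x,t)}{\eta}>p^0(x,t).
\]
The case $y_\delta\leq x-\eta$ is symmetric. So $p^\delta(y_\delta,t_\delta)\to p^0(x,t)$ implies $y_\delta\to x$. By Skorokhod's representation we may assume that the convergence in ii) holds almost surely. It is then uniform, because $P^0$ is continuous. On $[0,1)$ the demands are functions of the prices, and we conclude that $Y^\delta_{t_\delta}\to B_t$ whenever $t_\delta\to t<1$. This is uniform convergence on each $[0,T]$.
\end{proof}

The equilibria of Theorem \ref{t:exist} ii) satisfy the hypotheses of Theorem \ref{t:conv} with $\tv^\delta=\tv$. For them the strategies converge too, which extends the corresponding results of \cite{CX,LX} to all square integrable values.

\begin{prop}
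For the bridge of Proposition \ref{p:first}, $(\tv,Y^\delta,X^\delta)\Rightarrow(f(B_1),B,X^0)$ on $[0,1]$.
\end{prop}

\begin{proof}
As $Y^\delta$ is distributed as $Z^\delta$ and $Y^\delta_1$ is comonotone with $\tv$, we have $(\tv,Y^\delta)\Rightarrow(f(B_1),B)$. In the filtration used for Lemma \ref{l:bridge}, $X^\delta-\delta\int(\lambda^+-\lambda^-)\,dt$ is a martingale, and its variance is $O(\delta)$ by \eqref{e:volume}. By \eqref{e:poisson}, the drift equals $u^\delta(\tv,Y^\delta_{t-},t)$, where
\[
u^\delta(w,y,t)=\frac{\E[Z^\delta_{1-t}\,k(w,y+Z^\delta_{1-t})]}{(1-t)\,\E[k(w,y+Z^\delta_{1-t})]}.
\]
For almost every $w$ that is not an atom, $k(w,\cdot)$ is supported at one point, which tends to $f^{-1}(w)$. For an atom, $\mu(\{w\})k(w,\cdot)$ takes values in $[0,1]$ and tends to the indicator of the interval $[f=w]$, locally uniformly away from its endpoints. In both cases $u^\delta(w,\cdot)$ converges, locally uniformly on $\Real\times[0,1)$, to the drift of $X^0$, which is continuous in $(y,t)$.

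The law of $\tv$ is fixed, so Lusin's theorem and the continuous mapping theorem give the convergence on $[0,T]$ for $T<1$. By \eqref{e:volume}, the expected variation of $X^\delta$ on $[T,1]$ is at most $\sqrt{2\pi(1-T)}$. This extends the convergence to $[0,1]$.
\end{proof}

Finally, the order of the loss in Theorem \ref{t:exist} ii) cannot be improved while the insider trades inconspicuously.

\begin{prop}\label{p:sharp}
Suppose that $\tv$ takes more than two values. For any $\eps_\delta$-equilibria for $\tv$ with Markov pricing rules, in which $Y^\delta$ is distributed as $Z^\delta$, we have $\liminf_{\delta\to0}\eps_\delta/\delta>0$.
\end{prop}

\begin{proof}
Suppose that $\eps_\delta/\delta\to0$ along a sequence. By rationality, $p^\delta$ has the form \eqref{e:p} with $g=p^\delta(\cdot,1)$. In the notation of Lemma \ref{l:value}, $U_w(y,1)=\sup_z\pi_1(y,z)\leq V_w(y,1)$, so $U_w\leq V_w$. Lemma \ref{l:verify} then gives $\E[C_{\tv}]\leq\eps_\delta$, with the costs of Lemma \ref{l:U}.

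Choose a compact interval $D\subset(\inf f,\sup f)$ with $\mu(D)>0$ and $\mu(\partial D)=0$. By \eqref{e:terminal}, for small $\delta$ and $w\in D$, both $g\vee w$ and $g\wedge w$ increase by at least a fixed amount over a fixed bounded interval. The local central limit theorem therefore gives constants $c_n>0$ such that, for small $\delta$,
\[
\alpha_w(y,t)\wedge\sigma_w(y,t)\geq c_n\delta^2\qquad\text{for }w\in D,\ |y|\leq n,\ t\leq\tfrac12.
\]
On $[\tv\in D]$, the expected variation of $X^\delta$ before time $1/2$ and before $|Y^\delta|$ exceeds $n$ is thus at most $\eps_\delta/(c_n\delta)\to0$. So the law of $Y^\delta_{1/2}$ given $\tv\in D$ tends to that of $B_{1/2}$. By Theorem \ref{t:conv}, it also tends to the law of $B_{1/2}$ given $f(B_1)\in D$. As $f^{-1}(D)$ is bounded, the density of the second limit with respect to the first vanishes at infinity. This is a contradiction.
\end{proof}

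\begin{rem}
Two questions are not settled here. We do not know whether Proposition \ref{p:sharp} holds without its assumption on the law of $Y^\delta$. Nor do we know whether exact equilibria exist for more than two values once the pricing rule may depend on the history of $Y$, which the models of \cite{CX,LX} do not allow. If they do, Theorem \ref{t:conv} identifies the limits of their prices and profits.
\end{rem}

\end{document}
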